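\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Generalized standard functions and identities of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Amitsur and Levitzki, the first polynomial identity
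of $n\times n$ matrices is the standard identity of degree $2n$. We
prove that in characteristic zero it implies all the identities of
degree at most $(12n-2)/5$. For general $n$ this was known only up to
degree $2n+1$. Together with the known cases $n=3,4,5$, our result
settles the conjecture that for $n>2$ the identities of degree $2n+2$
follow from the standard one. Along the way we find bases, independent
of $n$, for spaces of identities that are alternating in most of their
variables.
\end{abstract}

\maketitle

\section{Introduction}
Let $\K$ be a field of characteristic zero and let $Mat(n,\K)$ be the
algebra of $n\times n$ matrices over $\K$. Amitsur and Levitzki
\cite{al} proved that
\[s_{2n}(x_1,\dots,x_{2n}):=\sum_{\sigma\in S_{2n}}\sgn(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(2n)}\]
vanishes on $Mat(n,\K)$, and that it implies every identity of degree
at most $2n$. For $n\geq3$ no generating set for the ideal of all the
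identities is known, and one may ask how far $s_{2n}$ alone suffices.

Leron \cite{le} proved in 1973 that for $n>2$ it suffices in degree
$2n+1$. The case $n=2$ must be left out because of the identity
$[[x_1,x_2]^2,x_3]$. It has been conjectured that for $n>2$ the same
holds in degree $2n+2$. This was verified for $n=3$ by Drensky and
Kasparian \cite{dk}, and for $n=4,5$, on a parallel computer, by
Benanti, Demmel, Drensky and Koev \cite{bddk}. See \cite[\S3.4]{dko}
for a recent account. We prove the following.

\begin{theorem}\label{main}
Let $k\geq0$ and $2n\geq5k+2$. Every polynomial identity of
$Mat(n,\K)$ of degree $2n+k$ is a consequence of $s_{2n}$. In other
words, $s_{2n}$ implies all the identities of degree at most
$(12n-2)/5$.
\end{theorem}

For $k=2$ the hypothesis reads $n\geq6$. Hence, with \cite{dk,bddk},
we obtain the conjecture.

\begin{corollary}\label{conj}
For every $n>2$, all the polynomial identities of $Mat(n,\K)$ of degree
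$2n+2$ are consequences of $s_{2n}$.
\end{corollary}

Our construction resembles Vaccarino's description of the invariants of
matrices \cite{va}. He expands
$(1+\sum_\upsilon t_\upsilon\otimes\upsilon)^{\otimes n}$, where
$\upsilon$ runs over the monomials of a free algebra. The coefficients
are indexed by collections of monomials and lift to a space which does
not depend on $n$. The relations for $n\times n$ matrices are then
spanned by the coefficients that involve more than $n$ monomials.

We work with anticommuting $t_\upsilon$ and with the
coefficients of $\tr(\sum_\upsilon t_\upsilon\upsilon)^N$. Theorem
\ref{main} says that, in its range, the identities are spanned by the
coefficients that involve more than $2n$ monomials. A gluing formula,
which is analogous to the product formula of \cite{va}, reduces
these coefficients to an independent family. An induction on $n$ then
leaves a single irreducible module of possible further identities, and
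we exclude it by means of the exterior invariants of matrices.

\begin{remark}
The characters of the consequences of $s_m$ in degrees $m+1$ and $m+2$
were computed in \cite{or} and \cite{bd}. We use the latter only as a
check, in Remark \ref{check}. We do not claim that the constant $12/5$
is the best possible.
\end{remark}

\section{Conventions and notation}
Since $\K$ has characteristic zero it is enough to study multilinear
identities. We write them in cyclic form.
\begin{itemize}
\item $L$ is a set of $M$ letters. A \emph{word} on $L$ contains each
letter once, and $\sgn(w)$ is its sign with respect to a fixed ordering
of $L$. The length of a monomial $u$ is $|u|$.
\item $C(L)$ is the space of the $\K$-valued functions on words that
are invariant under rotation. The group $S_M$ acts on it by renaming
the letters.
\item Given $x_0\in L$, we identify $f\in C(L)$ with the multilinear
polynomial $\sum_uf(x_0u)\,u$ of degree $M-1$.
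\item $V_n(L)\subset C(L)$ is the space of the identities of
$Mat(n,\K)$. One has $f\in V_n(L)$ if and only if
$\sum_uf(x_0u)\tr(x_0u)$ vanishes on $Mat(n,\K)$. Thus $V_n(L)$ is an
$S_M$-module and does not depend on $x_0$.
\item $W_n(L)\subset C(L)$ is the span of the multilinear polynomials
$p\,s_{2n}(u_1,\dots,u_{2n})\,q$, where $p,q,u_i$ are monomials and the
$u_i$ are not empty.
\item The \emph{level} of $V_n(L)$ and $W_n(L)$ is $k:=M-2n-1$.
\end{itemize}
We often omit $L$. By \cite{al} one has $W_n\subset V_n$, with $V_n=0$
if $k<0$ and $V_n=W_n$ if $k=0$. We have to prove that $V_n=W_n$
whenever $M\geq6k+3$.

\section{Contractions}
Let $a,b,c,d\in L$ be distinct and let $z$ be a new letter. The
\emph{contraction} of $f\in C(L)$ at the \emph{window} $abcd$ is the
cyclic function on $M-3$ letters given by
\begin{equation}\label{contr}
(\partial f)(zu):=f(abcd\,u)+f(acbd\,u).
\end{equation}

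\begin{lemma}\label{down}
If $n\geq2$ and $f\in V_n$ then $\partial f\in V_{n-1}$. The level
decreases by one.
\end{lemma}
\begin{proof}
Evaluate the letters outside the window in the upper left corner
$Mat(n-1,\K)$, and set $a=E_{in}$, $b=c=E_{nn}$, $d=E_{nj}$ with
$i,j<n$. In a cyclic word with nonzero trace each of $a,b,c$ is
followed by one of $b,c,d$. Hence the word contains $abcd$ or $acbd$.
We obtain the value of the trace form of $\partial f$ at $z=E_{ij}$,
which is therefore zero.
\end{proof}

\begin{corollary}\label{swaps}
Let $f\in V_n$ have level $k$, with $0\leq k\leq n-2$. In a cyclic word
choose $k+1$ pairs of adjacent letters, so that consecutive pairs are
separated by at least one other letter. Then the sum of $f$ over the
$2^{k+1}$ words obtained by transposing some of the pairs is zero.
\end{corollary}
\begin{proof}
Contract at each pair in turn, using its two neighbours to complete the
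window. The sum is a value of an element of $V_{n-k-1}$ of level $-1$.
\end{proof}

\begin{remark}
This is a form of the classical staircase substitution of matrix units,
see \cite{al,le}.
\end{remark}

\section{Generalized standard functions}
\begin{definition}
A \emph{system} $\beta$ is a set of nonempty monomials, called
\emph{blocks}, in which every letter of $L$ occurs exactly once. Each
block $B$ is either \emph{plain}, and we write $t(B)=1$, or
\emph{marked}, and we write $t(B)=0$. The number $N(\beta)$ of plain
blocks must be odd. The \emph{cost} of $\beta$ is $M-N(\beta)$.
\end{definition}

Number the plain blocks. If $w$ is a rotation of a product of all the
blocks, let $S_\beta(w)$ be the sign of the order in which the plain
blocks occur. Otherwise set $S_\beta(w)=0$. Since $N(\beta)$ is odd,
$S_\beta$ is a well defined element of $C(L)$. Only its sign depends on
the numbering. When no block is marked, $S_\beta$ is proportional to a
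coefficient of $\tr(\sum t_\upsilon\upsilon)^{N(\beta)}$.

For distinct blocks $c,B$ let $\beta(cB)$ be the system in which they
are replaced by the single block $cB$, with $t(cB)\equiv t(c)+t(B)$
modulo $2$.

\begin{lemma}[Gluing Formula]
If $c$ is a block of $\beta$, and not the only one, then
\begin{equation}\label{glue}
S_\beta=\sum_{B\neq c}\pm S_{\beta(cB)}=\sum_{B\neq c}\pm S_{\beta(Bc)}.
\end{equation}
If $c$ is marked, and the new block is given the number of $B$, then
$N$ is unchanged and all the signs are $+$. In any case $N$ decreases
by at most $2$.
\end{lemma}
\begin{proof}
Split the support of $S_\beta$ according to the block that follows, or
precedes, $c$.
\end{proof}

\begin{proposition}\label{span}
The space $W_n$ of level $k$ is spanned by the $S_\beta$ of cost at
most $k$. It is already spanned by those with exactly $2n+1$ blocks,
all of them plain. In particular it is an $S_M$-module.
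\end{proposition}
\begin{proof}
Suppose that the blocks are $qx_0p,u_1,\dots,u_{2j}$ and that all are
plain. Then $S_\beta=\pm p\,s_{2j}(u_1,\dots,u_{2j})\,q$. For $j=n$
these polynomials span $W_n$ by definition. For $j>n$ they lie in
$W_n$, as one sees expanding $s_{2j}$ along its first factors. Marked
blocks are removed by (\ref{glue}) without changing the cost.
\end{proof}

Given a partition of $L$ into $v$ classes, we call $M-v$ its
\emph{excess}. We say that $f$ is \emph{symmetric} for the partition if
it is fixed by the permutations that preserve each class.

\begin{corollary}\label{excess}
If $f\in W_n$ has level $k$ and is symmetric for a partition of excess
greater than $2k$, then $f=0$.
\end{corollary}
\begin{proof}
A system with $2n+1$ blocks, all plain, has at least $M-2k$ blocks of
length one. Two of them lie in the same class, and their transposition
changes the sign of $S_\beta$. So the symmetrization of $S_\beta$ is
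zero.
\end{proof}

\section{Generators}
Write $L=Y\sqcup Z$ with $|Y|=r\geq1$ and $|Z|=D$. Let $A(Y,D)$ be the
space of the $f\in C(L)$ that are alternating in $Z$, and let $\Alt$ be
the alternating sum over the permutations of $Z$.

For $f\in A(Y,D)$ the function $g(w):=\sgn(w)f(w)$ depends only on the
word obtained from $w$ by writing one symbol $X$ for all the letters of
$Z$. It satisfies
\begin{equation}\label{rot}
g(\ell u)=(-1)^{M-1}g(u\ell)
\end{equation}
for every letter $\ell$. We shall represent the elements of $A(Y,D)$ by
these functions $g$.

\begin{remark}
The use of a single odd variable in place of a set of alternating ones
goes back to Rosset \cite{ro}; see also \cite{pr}.
\end{remark}

\begin{definition}
A \emph{cluster} is a monomial in $X$ and $Y$ that begins and ends with
a letter of $Y$. It may have length one. A \emph{pattern} $\tau$ is a
set of clusters, each plain or marked, in which every $y\in Y$ occurs
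once and $X$ occurs at most $D$ times. Its \emph{span} is
$\sum_c(|c|-1)$. Its \emph{cost} $\kappa(\tau)$ is the span plus the
number of marked clusters. We require $M-\kappa(\tau)$ to be odd.
\end{definition}

We call a block \emph{free} if it is plain and consists of one letter
of $Z$. A pattern $\tau$ gives a system $\beta$ of the same cost:
replace the $X$'s in the clusters by distinct letters of $Z$, and take
the remaining letters as free blocks. Then $\Alt S_\beta$ is
represented by a nonzero multiple of a function $F_\tau$ with the
following properties.
\begin{enumerate}
\item[(F1)] $F_\tau(w)=\pm1$ if every cluster is a factor of the cyclic
word $w$, and $F_\tau(w)=0$ otherwise.
\item[(F2)] In a product of clusters and free $X$'s, exchanging two
adjacent blocks $B,B'$ multiplies $F_\tau$ by
$(-1)^{|B||B'|+t(B)t(B')}$.
\end{enumerate}
These properties and (\ref{rot}) determine $F_\tau$ up to sign. For
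this purpose it is enough to know (F2) for the words that start with
one given cluster and for the exchanges that do not involve it.

\begin{proposition}[Generators]\label{gen}
In level $k$, the space $W_n\cap A(Y,D)$ is spanned by the $F_\tau$
with $\kappa(\tau)\leq k$.
\end{proposition}
\begin{proof}
By Proposition \ref{span} it suffices to show that every
$\Alt S_\beta$ is a combination of functions $F_\tau$ whose cost does
not exceed that of $\beta$. We use induction on the number of non-free
blocks, and then on their total length. If all of them are clusters
there is nothing to prove. Otherwise one of them begins or ends with a
letter $x\in Z$.

Suppose that this block is $x$ itself, so that it is marked. By
(\ref{glue})
\[2S_\beta=\sum_{B\neq x}\bigl(S_{\beta(xB)}+S_{\beta(Bx)}\bigr).\]
If $B$ is free, the two terms differ by a transposition of $Z$ and
cancel under $\Alt$. The other terms have the same cost as $\beta$ and
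fewer non-free blocks.

Suppose now that the block is $cx$ with $c$ not empty; the case $xc$ is
symmetric. Let $\beta'$ be obtained by splitting it into a free block
$x$ and a block $c$ with $t(c)\equiv t(cx)+1$. Apply $\Alt$ to
\[S_{\beta'}=\sum_{B\neq c}\pm S_{\beta'(cB)}.\]
The function $S_{\beta'}$ is alternating in its free blocks. Hence the
terms with $B$ free all give the same element $\pm\Alt S_\beta$, and
there is at least one such term. The system $\beta'$ and the remaining
$\beta'(cB)$ come earlier in the induction. Their cost is at most that
of $\beta$, because either $c$ is marked and $N(\beta')=N(\beta)$, or
$N(\beta')=N(\beta)+2$.
\end{proof}

\section{Independence}
\subsection{Elementary functions}
Let $\pi$ be a cyclic order of $Y$, written as $(y_1,\dots,y_r)$. On
the words with this cyclic order, $g\in A(Y,D)$ is determined by its
\emph{chart}
\[G(a):=g(y_1X^{a_1}y_2X^{a_2}\cdots y_rX^{a_r}),\qquad
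a\in\Delta_D:=\Bigl\{a\in\NN^r:\sum a_i=D\Bigr\}.\]
We refer to the $a_i$ as the \emph{gaps}. Let $\delta_b$ be the
characteristic function of $b\in\NN$. An \emph{elementary function} is
a product
\begin{equation}\label{elem}
\prod_{i\in I}\delta_{b_i}(a_i)\prod_{j\notin I}\eps_j^{a_j},\qquad
I\subsetneq\{1,\dots,r\},\quad\eps_j=\pm1.
\end{equation}
The gaps in $I$ are \emph{closed}, the others are \emph{open}, and the
\emph{weight} is $\sum_{i\in I}(b_i+1)$. Changing the signs of all the
$\eps_j$ multiplies the restriction of (\ref{elem}) to $\Delta_D$ by
$\pm1$. We always keep only one function from each such pair.

\begin{lemma}\label{ind}
If $D\geq2s+r-1$, the elementary functions of weight at most $s$ are
linearly independent on $\Delta_D$.
\end{lemma}
\begin{proof}
In a nontrivial relation choose a term with $I$ maximal under inclusion
and, for this $I$, with $\sum b_i$ maximal. Fix $o\notin I$. Consider
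the points with $a_i\in\{b_i,b_i+2\}$ for $i\in I$ and $a_j\in\{0,1\}$
for $j\notin I\cup\{o\}$. At these points
\[a_o\geq D-(s+|I|)-(r-|I|-1)\geq s,\]
so that the terms in which $o$ is closed vanish there.

Take the alternating sum over the choices of the $a_i$, $i\in I$. This
kills the terms in which some $i\in I$ is open. By maximality only the
terms with the chosen $I$ and $b_i$ are left. We may normalize them by
$\eps_o=1$. They are then distinct characters of the remaining
$a_j\in\{0,1\}$, which is a contradiction.
\end{proof}

Let $F_{\tau,\pi}$ be equal to $F_\tau$ on the words with cyclic order
$\pi$, and to zero on the others. We use this symbol only when it is
not zero, and we then call $\pi$ \emph{compatible} with $\tau$. Thus
$F_\tau=\sum_\pi F_{\tau,\pi}$.

\begin{lemma}\label{chart}
Let $s\leq D$ and fix $\pi$. Passing to charts gives, up to signs, a
bijection between the $F_{\tau,\pi}$ of span $s$ and the elementary
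functions of weight $s$. Hence the $F_{\tau,\pi}$ of span at most $s$
are linearly independent if $D\geq2s+r-1$.
\end{lemma}
\begin{proof}
To give the clusters is the same as to give the closed gaps and their
lengths. By (F2), moving a free $X$ across a cluster $c$ not containing
$y_1$ multiplies the chart by $(-1)^{|c|+t(c)}$. So the chart is
elementary up to sign, and the mark of $c$ decides whether the two open
gaps next to $c$ have the same $\eps$. These marks can be chosen
freely. The mark of the cluster containing $y_1$ is then fixed by the
parity of the cost.
\end{proof}

\subsection{Contraction of patterns}
Let $v=abcd$ be a window, written in $X$ and $Y$, that contains a
letter of $Y$. Up to a constant sign, (\ref{contr}) takes the form
\begin{equation}\label{contrg}
(\partial_vg)(zu)=g(abcd\,u)-g(acbd\,u).
\end{equation}
It maps $A(Y,D)$ to some $A(Y',D')$ with $z\in Y'$, $|Y'|\leq r$ and
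$D'\geq D-3$.

\begin{lemma}\label{subst}
Let $\tau$ have span less than $M-3$. The function
$zu\mapsto F_\tau(vu)$ is either zero or $\pm F_{\tau'}$. Here $\tau'$
is obtained by fusing $v$ with the clusters that meet it and then
replacing $v$ by $z$. The other clusters keep their marks, and the mark
of the new one is fixed by parity. The span does not increase. In the
same way $F_{\tau,\pi}$ gives zero or $\pm F_{\tau',\pi'}$, where
$\pi'$ is the induced order and the sign does not depend on $\pi$.
\end{lemma}
\begin{proof}
A cluster can meet $v$ only if it contains one of the letters of $Y$ in
$v$, and this fixes its position. If it disagrees with $v$ the function
is zero. Otherwise the parts of these clusters outside $v$ prescribe
the letters next to $z$. The bound on the span prevents one cluster
from covering the whole complement of $v$ and meeting $v$ at both ends.
Hence the function, if not zero, satisfies (F1) for $\tau'$. It
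inherits (F2) for the blocks other than the new cluster, so it is
$\pm F_{\tau'}$. Every pair of adjacent letters in the new cluster
comes from such a pair in an old one, whence the claim on the span. The
last assertion follows by restriction.
\end{proof}

\section{Alternation}
From now on we argue by induction on $k$, the case $k=0$ being known.
We assume
\begin{equation}\label{hyp}
k\geq1,\qquad M=2n+1+k\geq6k+3,\qquad
V_{n-1}=W_{n-1}\ \text{ in level }k-1.
\end{equation}
The last equality is the induction hypothesis, which applies since
$M-3\geq6(k-1)+3$. Note that $k\leq n-2$.

\begin{proposition}\label{alt}
Every irreducible submodule of $V_n$ contains a nonzero element that is
alternating in $M-2k$ letters.
\end{proposition}
\begin{proof}
We have to show that its Young diagram has at least $M-2k$ rows. If
not, the submodule contains an $f\neq0$ that is symmetric for a
partition of excess at least $2k+1$. After refining the partition we
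may suppose that the excess is $2k+1$. Call a letter \emph{solitary} if
it forms a class by itself. There are at least $M-2(2k+1)\geq2k+1$
solitary letters.

If a window contains two solitary letters, the contraction of $f$ is
symmetric for a partition of excess at least $2k-1$. It vanishes by
Lemma \ref{down}, (\ref{hyp}) and Corollary \ref{excess}. Thus
\begin{equation}\label{two}
f(abcd\,u)=-f(acbd\,u)\quad\text{if two of $a,b,c,d$ are solitary.}
\end{equation}
Let $o,p,q$ be solitary. By (\ref{two}) the pair $pq$ can be moved past
any letter without changing $f$. It follows that the triple $opq$ can
be moved past any letter with a change of sign. Moreover
\[f(opq\,bc\,u)=f(o\,bc\,pq\,u)=-f(o\,cb\,pq\,u)=-f(opq\,cb\,u).\]
Moving the triple forth and back, we see that $f(opq\,u)$ is an
alternating function of the word $u$. It is also symmetric in two
letters, so it is zero. A pair can always be moved next to a third
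solitary letter. Hence $f$ vanishes on every cyclic word in which two
solitary letters are adjacent.

Fix a cyclic order $p_1,p_2,\dots$ of the solitary letters that occurs
in the support of $f$. Say that $p_{3i+2}$ is the target of $p_{3i+1}$
and of $p_{3i+3}$. Select the first $k+1$ letters of the list
$p_1,p_3,p_4,p_6,p_7,\dots$. They and their targets exist, because
$2k+1\geq\lceil3(k+1)/2\rceil$. Among the words with this order and
with $f(w)\neq0$, choose one for which the sum of the lengths of the
arcs between the selected letters and their targets is least.

No two solitary letters are adjacent in $w$. Pair each selected letter
with its neighbour on the side of its target. These pairs are separated
as in Corollary \ref{swaps}. In the resulting sum all the terms other
than $f(w)$ vanish by minimality. So $f(w)=0$, a contradiction.
\end{proof}

\section{Main result}
\subsection{The exceptional module}
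For a skew-symmetric function $\gamma:L\times L\to\K$ set
\[E_\gamma(w_1\cdots w_M):=\sum_{i<j}\gamma(w_i,w_j).\]
Then $E_\gamma(u\,bc\,u')-E_\gamma(u\,cb\,u')=2\gamma(b,c)$. In
particular $E_\gamma$ is invariant under rotation if and only if all
the row sums of $\gamma$ are zero.

\begin{definition}
For $M$ odd, $\E\subset C(L)$ is the space of the functions
$\sgn\cdot E_\gamma$, where $\gamma$ has zero row sums. For $M$ even we
set $\E:=0$.
\end{definition}

Let $M$ be odd, so that $k$ is even and $k\geq2$. The module $\E$ is
the second exterior power of the standard $(M-1)$-dimensional
representation, twisted by the sign. It is therefore irreducible. Every
contraction of an element of $\E$ is a multiple of
$zu\mapsto\sgn(zu)$. This function is $\pm S_\beta$, where all the
blocks have length one and only $z$ is marked. Its cost is $1$, so it
lies in $W_{n-1}$. We denote the corresponding pattern by $\tau_0$, and
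take $F_{\tau_0}(zu)=1$ for all $u$.

Now take $r=2k$, so that
\begin{equation}\label{room}
r\geq2,\qquad D=M-2k\geq2k+r+3.
\end{equation}
Let $U\subset A(Y,D)$ be the space of the elements all of whose
contractions lie in $W_{n-1}$. It contains $V_n\cap A(Y,D)$, hence the
$F_\tau$ of cost at most $k$. It also contains $\E\cap A(Y,D)$. The
main result of this section is the following converse.

\begin{theorem}\label{local}
Under the assumptions (\ref{hyp}) one has $U\subset W_n+\E$.
\end{theorem}

We call \emph{piecewise} a linear combination of functions
$F_{\tau,\pi}$ of span at most $k$.

\subsection{Integration}
\begin{lemma}\label{integ}
Every $g\in U$ is a sum $P+h$, where $P$ is piecewise and every chart
of $h$ is an affine function of the gaps. If $M$ is even one can take
$h=0$.
\end{lemma}
\begin{proof}
We work with one chart $G$ of $g$. Let $T_i$ be the shift
$a_i\mapsto a_i+1$ and set
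\[\nabla_1:=T_r+(-1)^MT_1,\qquad
\nabla_i:=T_{i-1}-T_i\quad(2\leq i\leq r).\]
Indices are read modulo $r$. The function $\nabla_iG$ is defined on
$\Delta_{D-1}$. Up to sign it is the change of $g$ when $y_i$ is
exchanged with an adjacent $X$; for $i=1$ this follows from
(\ref{rot}).

For $0\neq\eps\in\{0,1,-1\}^r$ let $\G_\eps$ be the space of functions
on $\NN^r$ spanned by the products (\ref{elem}) with
$I=\{i:\eps_i=0\}$ and with the given signs. We let $\eps$ run over a
set of representatives modulo $\pm1$ that contains
$\mathbf1=(1,\dots,1)$. The operator $T_i-\eps_i$ preserves $\G_\eps$,
is locally nilpotent on it, and does not increase weights.

Divide $\Delta_{D-1}$ into four regions, according as $a_{i-1}$ and
$a_i$ are zero or positive. On each region the two letters around the
exchanged pair are fixed. Thus $\nabla_iG$ is given there by one
contraction of $g$, times a sign of the form $\pm\prod(\pm1)^{a_j}$
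coming from (\ref{rot}). In the contracted word each of the gaps
$a_{i-1},a_i$ is lowered by one if it is positive, and disappears if it
is zero. By Proposition \ref{gen} and Lemma \ref{chart}, the charts of
the contraction are combinations of elementary functions of weight at
most $k-1$. The regions are cut out by factors $\delta_0$ and
$1-\delta_0$. It follows that on $\Delta_{D-1}$
\[\nabla_iG=\sum_\eps H_{i,\eps},\qquad H_{i,\eps}\in\G_\eps,\]
where the weight of $H_{i,\eps}$ is at most $k-1$ plus the number of
zeros among $\eps_{i-1},\eps_i$. Products in which all the gaps are
closed can be discarded, since they have weight at most $k+1$ and so
vanish on $\Delta_{D-1}$.

The $\nabla_i$ commute. By (\ref{room}), Lemma \ref{ind} applies on
$\Delta_{D-2}$ with $s=k+1$. Therefore
\begin{equation}\label{closed}
\nabla_jH_{i,\eps}=\nabla_iH_{j,\eps}\quad\text{in }\G_\eps.
\end{equation}
If $\eps\neq\mathbf1$, choose $i\geq2$ with $\eps_{i-1}\neq\eps_i$.
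Then $\nabla_i$ is invertible on $\G_\eps$, and its inverse does not
increase weights. The function $G_\eps:=\nabla_i^{-1}H_{i,\eps}$ has
weight at most $k$, because $\eps_{i-1}$ and $\eps_i$ are not both
zero. By (\ref{closed}) it satisfies $\nabla_jG_\eps=H_{j,\eps}$ for
all $j$.

Hence $G':=G-\sum_{\eps\neq\mathbf1}G_\eps$ has constant differences
$\nabla_jG'=H_{j,\mathbf1}$. Since $\Delta_D$ is connected by the moves
of one unit between consecutive coordinates, $G'$ is affine. If $M$ is
even then $\nabla_1$ acts on the constants as $2$, and $\nabla_j$ acts
as $0$ for $j\geq2$. In this case (\ref{closed}) gives
$H_{j,\mathbf1}=0$ for $j\geq2$, and $G'$ is constant. We conclude by
Lemma \ref{chart}.
\end{proof}

\subsection{Removing the order}
By (\ref{room}) and Lemma \ref{chart}, the $F_{\tau',\pi'}$ of span at
most $k$ are independent in each of the spaces $A(Y',D')$ reached by
(\ref{contrg}). Together with Proposition \ref{gen} this gives the
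following rule.
\begin{itemize}
\item[$(*)$] If $g\in U$ and $\partial_vg$ is piecewise, then the
coefficient of $F_{\tau',\pi'}$ in $\partial_vg$ is the same for all
the $\pi'$ compatible with $\tau'$. It is zero if $\kappa(\tau')\geq k$.
\end{itemize}
By Lemma \ref{subst}, $\partial_v$ sends piecewise functions to
piecewise functions.

\begin{proof}[Proof of Theorem \ref{local}]
Write $g=P+h$ as in Lemma \ref{integ}. We shall subtract from $g$
functions $E_\gamma$ representing elements of $\E\cap A(Y,D)$, and
multiples of the $F_\tau$ of cost at most $k$. The result always stays
in $U$.

\emph{Step 1: the affine part.} Let $M$ be odd. The difference
$h(yXu)-h(Xyu)$ depends only on $y\in Y$ and on the cyclic order $\pi$.
Call it $\mu_{\pi,y}$. It is the difference of the slopes of $h$ in the
two gaps next to $y$, so that $\sum_y\mu_{\pi,y}=0$. For $v=XyXX$ we
have
\[\partial_vh=\sum_\pi\mu_{\pi,y}F_{\tau_0,\pi'}.\]
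The pattern $\tau_0$ does not occur in $\partial_vP$. Indeed it could
only come from the pattern whose clusters are all plain and of length
one, and for this the two terms of (\ref{contrg}) cancel. By $(*)$,
$\mu_{\pi,y}=\mu_y$ does not depend on $\pi$. For $y,y'\in Y$ and
$x,x'\in Z$ set
\[\gamma(y,x):=\frac{\mu_y}{2},\qquad
\gamma(y,y'):=\frac{D(\mu_{y'}-\mu_y)}{2r},\qquad\gamma(x,x'):=0.\]
The row sums of this skew-symmetric function vanish, and $h-E_\gamma$
has constant charts. After subtracting $E_\gamma$ we may suppose, for
either parity of $M$, that
\[g=\sum c(\tau,\pi)F_{\tau,\pi}\]
is piecewise.

In the next three steps we attach to a pattern $\tau$ a window $v$ and
a pattern $\tau'$ of cost $\kappa(\tau)-1$. The map $\pi\mapsto\pi'$
will be a bijection between their compatible orders. The coefficient of
$F_{\tau',\pi'}$ in $\partial_vg$ will be $c(\tau,\pi)$ times a nonzero
constant independent of $\pi$. By $(*)$ it follows that $c(\tau,\pi)$
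does not depend on $\pi$, and is zero unless $\kappa(\tau)\leq k$. We
can then remove $\tau$ from $g$ by subtracting a multiple of $F_\tau$.

\emph{Step 2: patterns with a marked cluster $y$ of length one.} Take
$v=XyXX$, and obtain $\tau'$ by replacing $y$ with the plain cluster
$z$. By Lemma \ref{subst} no other pattern gives $\tau'$. By (F2) the
two terms of (\ref{contrg}) add up, and the constant is $\pm2$.

\emph{Step 3: patterns with a cluster of the form $cXy$.} We remove
these in order of decreasing span. Take $v=XyXX$, and obtain $\tau'$ by
replacing $cXy$ with $cz$, keeping the mark. The first term of
(\ref{contrg}) produces $\tau'$ only from $\tau$. The second produces
it only from a pattern with the cluster $cXXy$. That pattern has larger
span and no longer occurs. The constant is $\pm1$.

\emph{Step 4: the other patterns of positive cost.} In all the patterns
that are left, the clusters of length one are plain and the longer ones
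end with two letters of $Y$. Let $\tau$ have a cluster $cy'y$, where
$c$ may be empty. Take $v=y'yXX$, so that
\[(\partial_vg)(zu)=g(y'yXXu)-g(y'XyXu).\]
Obtain $\tau'$ by replacing $cy'y$ with $cz$, keeping the mark. Let
$\tau_1$ be any pattern that is left. There are three cases.
\begin{itemize}
\item If $y$ is a cluster of $\tau_1$, the two terms cancel by (F2).
\item If $y$ is not the last letter of its cluster, the same holds for
$z$ in the resulting patterns, so these differ from $\tau'$.
\item If $y$ is the last letter of a longer cluster, the second term is
zero. The first gives $\tau'$ only if $\tau_1=\tau$.
\end{itemize}
Again the constant is $\pm1$.

\emph{Step 5: cost zero.} If $M$ is even there is no pattern of cost
zero, and $g=0$. If $M$ is odd, $g(w)$ now depends only on the cyclic
order of $Y$ in $w$. For $v=Xyy'X$ the function $\partial_vg$ is a
combination of the $F_{\tau_0,\pi'}$. By $(*)$ the difference
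$g(yy'u)-g(y'yu)$ is a constant, which we call $2\gamma(y,y')$. Extend
$\gamma$ by zero to $L\times L$. Then $g-E_\gamma$ is invariant under
all the exchanges of adjacent letters, hence constant. In particular
$E_\gamma$ is invariant under rotation, so it represents an element of
$\E$. The constant is a multiple of the $F_\tau$ of cost zero.
\end{proof}

\section{Invariants}
It remains to exclude $\E$. Consider the invariant alternating forms
\[t_j(x_1,\dots,x_j):=\tr s_j(x_1,\dots,x_j)\]
on $Mat(n,\K)$, with $t_0=n$, and multiply them by the shuffle product.
The cyclic invariance of the trace gives $t_j=0$ for even $j>0$, and
\cite{al} gives $t_j=0$ for $j\geq2n$. We use the classical theorem
that the algebra of the $GL(n,\K)$-invariant alternating forms on
$Mat(n,\K)$ is the exterior algebra freely generated by
$t_1,t_3,\dots,t_{2n-1}$; see \cite{ko,pr}.

\begin{proposition}\label{notid}
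Let $k$ be even and $0\leq k<2n-2$. Then $\E\cap V_n=0$.
\end{proposition}
\begin{proof}
Since $\E$ is irreducible, it is enough to find one element of it that
is not an identity. Let $L=\{x_0,y,x_1,\dots,x_N\}$, where $N=2n+k-1$
is odd. The function that is $1$ if $x_0,x_i,y$ occur in this cyclic
order, and $-1$ otherwise, is an $E_\gamma$ with zero row sums. Summing
over $i$ we find that $\E$ contains the polynomial
\[\sum_{a+b=N}(-1)^a(a-b)\sum_{\sigma\in S_N}\sgn(\sigma)\,
x_{\sigma(1)}\cdots x_{\sigma(a)}\,y\,
x_{\sigma(a+1)}\cdots x_{\sigma(N)}.\]
Suppose that it is an identity. If matrices $A_i,B_i$ satisfy
$\sum A_iyB_i=0$ for all $y$, then $\sum A_i\otimes B_i=0$, and so
$\sum\tr(A_i)\tr(B_ix_{N+1})=0$. Apply this and alternate over
$x_1,\dots,x_{N+1}$. We obtain
\[\sum_{a+b=N}(-1)^a(a-b)\,t_a\wedge t_{b+1}=0.\]
Only the terms with $a$ and $c:=b+1$ both odd survive. Since the odd
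$t_j$ anticommute, the relation becomes
\[\sum(a-c)\,t_a\wedge t_c=0,\]
the sum being over the odd $a,c$ with $c<a\leq2n-1$ and $a+c=2n+k$.
These products are linearly independent, and the pair
$(a,c)=(2n-1,k+1)$ occurs. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{hyp}). By Proposition \ref{alt} the $S_M$-module $V_n$ is
generated by $V_n\cap A(Y,D)$, where $|Y|=2k$. Theorem \ref{local}
gives $W_n\subset V_n\subset W_n+\E$, so that $V_n=W_n+(\E\cap V_n)$.
The last summand is zero, by definition if $k$ is odd and by
Proposition \ref{notid} if $k$ is even. This completes the induction.
\end{proof}

We end with two consequences.

\begin{corollary}\label{basis}
Let $2n\geq5k+2$ and $M=2n+k+1$.
\begin{enumerate}
\item A nonzero homogeneous identity of $Mat(n,\K)$ of degree $2n+k$
involves at least $2n-k$ variables.
\item If $1\leq|Y|\leq2k$, the $F_\tau$ of cost $k,k-2,k-4,\dots$ form
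a basis of $V_n\cap A(Y,M-|Y|)$. In particular the dimension of this
space does not depend on $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The linearization of a multihomogeneous identity in $v$ variables is
symmetric for a partition of $L$ of excess $2n+k-v$. So (1) follows
from Theorem \ref{main} and Corollary \ref{excess}. Part (2) follows
from Theorem \ref{main}, Proposition \ref{gen} and Lemma \ref{chart}.
\end{proof}

\begin{remark}\label{check}
For $k=2$ and $|Y|=2,3,4$ the numbers of patterns in Corollary
\ref{basis} are $6$, $28$ and $91$. These are also the dimensions that
one reads from the character of the consequences of $s_{2n}$ found by
Benanti and Drensky \cite[Theorem 3.1]{bd}.
\end{remark}

\end{document}
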